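\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,parskip,times}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\prob}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\twonorm}[1]{\left\lVert#1\right\rVert_2}
\newcommand{\fnorm}[1]{\left\lVert#1\right\rVert_F}
\newcommand{\tr}{\mathrm{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Sparse Hanson--Wright inequalities by induction on the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Zhou's sparse Hanson--Wright
inequality. It bounds the deviations of $(X\circ\xi)^TA(X\circ\xi)$, where
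$X\in\R^m$ has independent subgaussian coordinates and $\xi\in\{0,1\}^m$ is an
independent Bernoulli mask. The proof is a single induction on $m$. Integrating
out the last coordinate leaves two quadratic forms in the remaining ones, whose
matrices differ by a term of rank one and obey the same operator norm bound as
$A$. No decoupling, Gaussian comparison, separate treatment of the diagonal, or
estimate for Bernoulli quadratic forms is needed. A short further argument
gives Zhou's second inequality, in which the mask acts on a vector with
correlated coordinates. All constants are explicit.
\end{abstract}

{\bf Keywords:} Hanson--Wright inequality; Sparse quadratic forms; Subgaussian
random variables; Schur complement.

AMS 2020 Subject Classification: 60E15, 60B20.

\section{Introduction}
\label{sec::intro}

This paper concerns quadratic forms in a subgaussian vector whose coordinates
are deleted at random, as happens in covariance estimation with missing data.
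Zhou~\cite{Zhou19} proved two inequalities of Hanson--Wright type for such
forms. In the first, which is the main one, the deletions act on a vector with
independent coordinates. In the second, they act after a linear map has
correlated the coordinates. Our purpose is to give simpler proofs of both.

We write $\twonorm{\cdot}$ for the Euclidean norm of a vector and the operator
norm of a matrix, and $\fnorm{\cdot}$ for the Frobenius norm. As
in~\cite{Vers12,Zhou19}, the subgaussian norm of a random variable $W$ is
$\norm{W}_{\psi_2}=\sup_{q\ge1}q^{-1/2}(\E\abs{W}^q)^{1/q}$.

Throughout, $X=(X_1,\dots,X_m)$ has independent coordinates with $\E X_i=0$.
The vector $\xi\in\{0,1\}^m$ is independent of $X$ and has independent
coordinates with $\E\xi_i=p_i\in[0,1]$. Let $D_\xi$ be the diagonal matrix with
entries $\xi_1,\dots,\xi_m$, and let $X\circ\xi=D_\xi X$. For an $m\times m$
matrix $A=(a_{ij})$, put
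\begin{equation}
\label{eq::V}
V(A):=\sum_{i}p_ia_{ii}^2+\sum_{i\ne j}p_ip_ja_{ij}^2=\E\fnorm{D_\xi AD_\xi}^2 .
\end{equation}
The next two statements are Theorems 1.1 and 1.2 of~\cite{Zhou19}. Our proofs
give $c=1/21000$ in both; we have not optimized this value.

\begin{theorem}
\label{thm::main}
Suppose that $\norm{X_i}_{\psi_2}\le K$ for all $i$. Let $A$ be any real
$m\times m$ matrix and let $Z=X\circ\xi$. For all $t>0$,
\[
\prob{\abs{Z^TAZ-\E Z^TAZ}>t}
\le2\exp\left(-c\min\left(\frac{t^2}{K^4V(A)},\frac{t}{K^2\twonorm{A}}\right)\right).
\]
\end{theorem}

\begin{theorem}
\label{thm::second}
Suppose that $\norm{X_i}_{\psi_2}\le K$ for all $i$. Let $D_0$ be a symmetric
$m\times m$ matrix, and let $A_0=D_0^2$ and $Y=D_0X$. For all $t>0$,
\[
\prob{\abs{Y^TD_\xi Y-\E Y^TD_\xi Y}>t}
\le2\exp\left(-c\min\left(\frac{t^2}{K^4V(A_0)},\frac{t}{K^2\twonorm{A_0}}\right)\right).
\]
\end{theorem}

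If a denominator vanishes, then so does the quadratic form, almost surely. We
exclude this trivial case.

It is convenient to rescale $X$. Since $k^k\le e^kk!$, the assumption
$\norm{X_i}_{\psi_2}\le K$ gives $\E X_i^{2k}\le(2eK^2)^kk!$, and so
$\E\exp(X_i^2/(11K^2))\le\sum_{k\ge0}(2e/11)^k\le2$. After dividing $X$ by
$\sqrt{11}K$ we therefore have
\begin{equation}
\label{eq::norm}
\E e^{X_i^2}\le2,\quad\text{and in particular}\quad\E X_i^2\le1,\qquad i=1,\dots,m.
\end{equation}
Both theorems come from the following bound on the moment generating function.

\begin{theorem}
\label{thm::mgf}
Assume \eqref{eq::norm} and let $Z=X\circ\xi$. If $A$ is symmetric and
$\twonorm{A}\le\ve:=1/100$, then
\[
\E\exp\left(Z^TAZ\right)\le\exp\left(\E Z^TAZ+40\,V(A)\right).
\]
\end{theorem}

The idea is that this statement can serve as its own induction hypothesis.
When we integrate out $Z_m$, the matrix $A$ is replaced by its upper left block
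with probability $1-p_m$, and by a rank-one perturbation of that block with
probability $p_m$. Both new matrices again have norm at most $\ve$.

We record the elementary facts that will be used. Taylor's formula gives
\begin{equation}
\label{eq::taylor}
e^w\le1+w+\tfrac12w^2e^{\abs{w}},\qquad w\in\R.
\end{equation}
Together with $1+x\le e^x$, this yields
\begin{equation}
\label{eq::bern}
1-p+pe^y\le\exp\left(p(y+y^2)\right),\qquad 0\le p\le1,\quad\abs{y}\le1/2.
\end{equation}
Next, if $\E e^{\lambda S}\le e^{v\lambda^2}$ for all $\abs{\lambda}\le1/b$, then
Markov's inequality with $\lambda=\pm\min(t/(2v),1/b)$ gives
\begin{equation}
\label{eq::chernoff}
\prob{\abs{S}>t}\le2\exp\left(-\min\left(\frac{t^2}{4v},\frac{t}{2b}\right)\right).
\end{equation}
Finally, we need a routine estimate in one variable. It combines the usual
subgaussian and subexponential bounds~\cite[Lemmas 5.5 and 5.15]{Vers12}.

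\begin{lemma}
\label{lemma::scalar}
Let $\E W=0$ and $\E e^{W^2}\le2$. For all $u\in\R$ and $\abs{\alpha}\le1/4$,
\[
\E\exp\left(uW+\alpha W^2\right)\le\exp\left(\alpha\E W^2+8\alpha^2+9u^2\right).
\]
\end{lemma}

Section~\ref{sec::related} compares our argument with earlier ones.
Theorems~\ref{thm::mgf} and~\ref{thm::main} are proved in
Section~\ref{sec::main}, and Theorem~\ref{thm::second} in
Section~\ref{sec::second}. Appendix~\ref{sec::scalar} contains the short proof
of Lemma~\ref{lemma::scalar}. No result from the literature is assumed.

\section{Consequences and related work}
\label{sec::related}

Taking all $p_i=1$ in Theorem~\ref{thm::main} gives the inequality of Hanson
and Wright~\cite{HW71,HW73}, in the form due to Rudelson and
Vershynin~\cite{RV13}. Thus the induction also proves the classical result.

\begin{corollary}
\label{coro::HW}
If $\norm{X_i}_{\psi_2}\le K$ for all $i$, then for every real $m\times m$
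matrix $A$ and all $t>0$,
\[
\prob{\abs{X^TAX-\E X^TAX}>t}
\le2\exp\left(-c\min\left(\frac{t^2}{K^4\fnorm{A}^2},\frac{t}{K^2\twonorm{A}}\right)\right).
\]
\end{corollary}

Zhou's proof of Theorem~\ref{thm::main} extends the method of~\cite{RV13}. The
diagonal sum is bounded on its own. The off-diagonal sum is decoupled, compared
with a Gaussian form, and integrated by means of singular values. This leaves a
quadratic form in $\xi$, which requires a further lemma. Dai, He, Wang and
Zhu~\cite{DHWZ25} recover Theorem~\ref{thm::main} as the case $\alpha=2$ of an
inequality for sparse $\alpha$-subexponential vectors. Their tools include
moment estimates, decoupling and the contraction principle. For bilinear forms
see~\cite{PWL23}, and for other tail regimes and higher degrees
see~\cite{HWZ24,DW26,DHWZ26}.

The argument closest to ours is Ziemann's proof~\cite{Zie25} of
Corollary~\ref{coro::HW}, which avoids decoupling. Like us, he integrates out
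one coordinate at a time, and each step produces the square of a linear form in
the exponent. He linearizes that square with a new Gaussian variable, so that
the off-diagonal sum ends up as a Gaussian form. This form is then
diagonalized, and the diagonal sum is estimated separately. If one applies that
proof conditionally on $\xi$, the quadratic form in $\xi$ still has to be
handled. We instead keep the square and add it to the matrix. The diagonal, the
off-diagonal part and the mask are then all treated by the same induction step.

Updates of this kind are familiar from Gaussian integration, where completing
the square produces a Schur complement. They appear in the Riccati recursion of
risk-sensitive control~\cite{Jac73}. They also appear in Ziemann's lower tail
bound for causal Gaussian processes~\cite{Zie22}, where the Schur complement
has a favorable sign and is discarded. To our knowledge, the induction below is
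new, even when all $p_i=1$.

For Theorem~\ref{thm::second} we condition on $\xi$, as Zhou does. The
resulting Bernoulli integral is bounded by differentiating a Laplace transform,
a device borrowed from the proof of Janson's inequality~\cite{Jan90}. This
replaces the auxiliary Theorem 1.3 of~\cite{Zhou19}, which we neither use nor
reprove.

\section{Proof of Theorem~\ref{thm::main}}
\label{sec::main}

Let $A$ be symmetric with $\twonorm{A}\le\ve=1/100$. Split off its last row and
column, and write
\[
A=\begin{pmatrix}B&a\\a^T&\alpha\end{pmatrix},\qquad
B_+:=B+36\,aa^T,\qquad s:=\sum_{i<m}p_ia_i^2 .
\]
Note that $\twonorm{a}^2+\alpha^2\le\ve^2$, since $(a,\alpha)$ is a row of $A$.
For matrices of size $m-1$, we define $V$ by \eqref{eq::V} using
$\xi'=(\xi_1,\dots,\xi_{m-1})$.

\begin{lemma}
\label{lemma::matrix}
We have $\twonorm{B}\le\ve$, $\twonorm{B_+}\le\ve$ and $V(B_+)\le V(B)+0.85\,s$.
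\end{lemma}

\begin{proof}
Let $z\in\R^{m-1}$ be a unit vector and let $b=z^TBz$. Applying $A$ to the
vector $(z,0)$ shows that
$b^2+(a^Tz)^2\le\twonorm{Bz}^2+(a^Tz)^2\le\ve^2$. Hence $\abs{b}\le\ve$ and
$(a^Tz)^2\le\ve^2-b^2\le2\ve(\ve-b)$. Since $72\ve\le1$,
\[
-\ve\le b\le z^TB_+z\le b+72\ve(\ve-b)\le\ve .
\]
This proves both norm bounds. Now let $D=D_{\xi'}$ and $v=Da$, so that
$\twonorm{v}\le\ve$ and $\E\twonorm{v}^2=s$. Since $DB_+D=DBD+36\,vv^T$,
\[
\fnorm{DB_+D}^2-\fnorm{DBD}^2=72\,v^TBv+36^2\twonorm{v}^4
\le(0.72+0.13)\twonorm{v}^2 .
\]
Taking expectations gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm::mgf}]
Put $\Phi(A)=\E Z^TAZ+40V(A)$. We prove $\E e^{Z^TAZ}\le e^{\Phi(A)}$ by
induction on $m$. For $m=0$ both sides equal $1$. Let $m\ge1$, and define
$\Phi(B)$ and $\Phi(B_+)$ in the same way using $Z'=(Z_1,\dots,Z_{m-1})$. With
$p=p_m$, $\sigma^2=\E X_m^2\le1$ and $r=\alpha^2+2s$, the definitions give
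\begin{equation}
\label{eq::target}
\Phi(A)=\Phi(B)+p\,(\alpha\sigma^2+40r).
\end{equation}

\noindent{\bf Step 1. Integrating out the last coordinate.}
We have
\[
Z^TAZ=Z'^TBZ'+\xi_m\left(2(a^TZ')X_m+\alpha X_m^2\right).
\]
Condition on $Z'$ and $\xi_m$. When $\xi_m=1$, apply Lemma~\ref{lemma::scalar}
with $u=2a^TZ'$. Since $Z'^TBZ'+9u^2=Z'^TB_+Z'$, we obtain
\begin{equation}
\label{eq::step}
\E e^{Z^TAZ}\le(1-p)\,\E e^{Z'^TBZ'}+p\,e^{\alpha\sigma^2+8\alpha^2}\,\E e^{Z'^TB_+Z'}.
\end{equation}

\noindent{\bf Step 2. Applying the induction hypothesis.}
By Lemma~\ref{lemma::matrix}, the hypothesis applies to both $B$ and $B_+$. By
the same lemma and $\E(a^TZ')^2=\sum_{i<m}p_ia_i^2\,\E X_i^2\le s$,
\[
\Phi(B_+)-\Phi(B)\le36s+40\cdot0.85\,s=70s.
\]
As $8\alpha^2+70s\le35r$, inequality \eqref{eq::step} gives
\[
\E e^{Z^TAZ}\le e^{\Phi(B)}\left(1-p+pe^{y}\right),
\qquad y:=\alpha\sigma^2+35r.
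\]
Now $r\le2\ve^2$, so $35r\le\sqrt r$ and $\abs{y}\le2\sqrt r\le1/2$. Thus
$y+y^2\le\alpha\sigma^2+39r$. By \eqref{eq::bern} and \eqref{eq::target},
\[
\E e^{Z^TAZ}\le\exp\left(\Phi(B)+p(\alpha\sigma^2+39r)\right)\le e^{\Phi(A)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm::main}]
Rescale $X$ so that \eqref{eq::norm} holds, and let $S=Z^TAZ-\E Z^TAZ$. Passing
from $A$ to $(A+A^T)/2$ does not change $S$. By the triangle inequality and
\eqref{eq::V}, it increases neither $\twonorm{A}$ nor $V(A)$. Hence
Theorem~\ref{thm::mgf}, applied to $\lambda(A+A^T)/2$, gives
\[
\E e^{\lambda S}\le\exp\left(40\lambda^2V(A)\right)
\qquad\text{for }\abs{\lambda}\le\frac{1}{100\twonorm{A}}.
\]
Apply \eqref{eq::chernoff} with $t/(11K^2)$ in place of $t$, which undoes the
rescaling. Since $4\cdot40\cdot11^2$ and $2\cdot100\cdot11$ are both less than
$21000$, the theorem follows.
\end{proof}

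\section{Proof of Theorem~\ref{thm::second}}
\label{sec::second}

Again rescale $X$ so that \eqref{eq::norm} holds. Write $A_0=(a_{ij})$ and
$S=Y^TD_\xi Y-\E Y^TD_\xi Y$, and fix $\lambda$ with
$\abs{\lambda}\twonorm{A_0}\le\ve$.

\noindent{\bf Step 1. Integrating out $X$.}
We have $Y^TD_\xi Y=X^TMX$, where $M=D_0D_\xi D_0$ is symmetric and
\[
\twonorm{M}\le\twonorm{A_0},\qquad
\fnorm{M}^2=\tr(D_\xi A_0D_\xi A_0)=\sum_{i,j}a_{ij}^2\xi_i\xi_j .
\]
Given $\xi$, the mean of $X^TMX$ is $\sum_i\mu_i\xi_i$, where
$\mu_i:=\E Y_i^2\le\sum_k(D_0)_{ik}^2=a_{ii}$. For $0\le\theta\le40$, put
\[
f_\theta(\xi)=\lambda\sum_i\mu_i(\xi_i-p_i)+\theta\lambda^2\sum_{i,j}a_{ij}^2\xi_i\xi_j,
\qquad\phi(\theta)=\E e^{f_\theta(\xi)}.
\]
Condition on $\xi$ and apply Theorem~\ref{thm::mgf}, with no coordinates
deleted, to $\lambda M$. This gives $\E e^{\lambda S}\le\phi(40)$.

\noindent{\bf Step 2. Integrating out $\xi$.}
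By independence and \eqref{eq::bern},
\[
\phi(0)\le\exp\Big(\lambda^2\sum_ip_i\mu_i^2\Big)\le\exp\left(\lambda^2V(A_0)\right).
\]
Changing the single coordinate $\xi_i$ changes $f_\theta$ by at most
\[
\abs{\lambda}a_{ii}+80\lambda^2\sum_ja_{ij}^2\le\ve+80\ve^2<0.02 .
\]
For any $i,j$, possibly equal, let $\xi^{ij}$ be $\xi$ with its $i$th and $j$th
coordinates set to $1$. It is independent of $\xi_i\xi_j$, and it equals $\xi$
when $\xi_i\xi_j=1$. Therefore
\[
\E\left[\xi_i\xi_je^{f_\theta(\xi)}\right]
=\E[\xi_i\xi_j]\;\E e^{f_\theta(\xi^{ij})}
\le e^{0.04}\,\E[\xi_i\xi_j]\,\phi(\theta).
\]
Multiplying by $\lambda^2a_{ij}^2$ and summing over $i,j$ gives
$\phi'(\theta)\le1.05\,\lambda^2V(A_0)\,\phi(\theta)$. Integrating
$\phi'/\phi$ over $[0,40]$, we conclude that
\[
\E e^{\lambda S}\le\phi(40)\le\exp\left(43\lambda^2V(A_0)\right)
\qquad\text{for }\abs{\lambda}\le\frac{1}{100\twonorm{A_0}}.
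\]
Since $4\cdot43\cdot11^2<21000$, the theorem follows from \eqref{eq::chernoff}
as before. \qed

\appendix

\section{Proof of Lemma~\ref{lemma::scalar}}
\label{sec::scalar}

Let $w=uW+\alpha W^2$. Since $\abs{uW}\le u^2+W^2/4$, we have
$\abs{w}\le u^2+W^2/2$. By the Cauchy--Schwarz inequality and the bound
$x+x^2\le8e^{x/2}$ for $x\ge0$,
\[
w^2\le(u^2+\alpha^2)(W^2+W^4)\le8(u^2+\alpha^2)e^{W^2/2}.
\]
Thus $\frac12\E w^2e^{\abs{w}}\le8(u^2+\alpha^2)e^{u^2}$. Also
$1+\E w=1+\alpha\E W^2>0$, because $\E W^2\le1$. Hence \eqref{eq::taylor} gives
\[
\E e^w\le e^{u^2}\left(1+\alpha\E W^2+8(u^2+\alpha^2)\right)
\le\exp\left(\alpha\E W^2+8\alpha^2+9u^2\right),
\]
as claimed. \qed

\begin{thebibliography}{10}

\bibitem{DHWZ25}
G.~Dai, Y.~He, K.~Wang, and Y.~Zhu.
\newblock A note on the improved sparse Hanson--Wright inequalities, 2025.
\newblock arXiv:2505.20799.

\bibitem{DHWZ26}
G.~Dai, Y.~He, K.~Wang, and Y.~Zhu.
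\newblock Concentration of bounded sparse chaoses and sparse Khatri--Rao
embeddings, 2026.
\newblock arXiv:2609.28875.

\bibitem{DW26}
G.~Dai and K.~Wang.
\newblock Sparsity-adaptive concentration inequalities for random polynomials,
2026.
\newblock arXiv:2606.24090.

\bibitem{HW71}
D.~L. Hanson and F.~T. Wright.
\newblock A bound on tail probabilities for quadratic forms in independent
random variables.
\newblock {\em Ann. Math. Statist.}, 42:1079--1083, 1971.

\bibitem{HWZ24}
Y.~He, K.~Wang, and Y.~Zhu.
\newblock Sparse Hanson--Wright inequalities with applications, 2024.
\newblock arXiv:2410.15652.

\bibitem{Jac73}
D.~H. Jacobson.
\newblock Optimal stochastic linear systems with exponential performance
criteria and their relation to deterministic differential games.
\newblock {\em IEEE Trans. Automat. Control}, 18:124--131, 1973.

\bibitem{Jan90}
S.~Janson.
\newblock Poisson approximation for large deviations.
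\newblock {\em Random Structures Algorithms}, 1:221--229, 1990.

\bibitem{PWL23}
S.~Park, X.~Wang, and J.~Lim.
\newblock Sparse Hanson--Wright inequality for a bilinear form of sub-Gaussian
variables, 2022.
\newblock arXiv:2209.05685.

\bibitem{RV13}
M.~Rudelson and R.~Vershynin.
\newblock Hanson--Wright inequality and sub-gaussian concentration.
\newblock {\em Electron. Commun. Probab.}, 18(82):1--9, 2013.

\bibitem{Vers12}
R.~Vershynin.
\newblock Introduction to the non-asymptotic analysis of random matrices.
\newblock In {\em Compressed Sensing: Theory and Applications}, Chapter 5.
Cambridge University Press, 2012.

\bibitem{HW73}
F.~T. Wright.
\newblock A bound on tail probabilities for quadratic forms in independent
random variables whose distributions are not necessarily symmetric.
\newblock {\em Ann. Probab.}, 1:1068--1070, 1973.

\bibitem{Zhou19}
S.~Zhou.
\newblock Sparse Hanson--Wright inequalities for subgaussian quadratic forms.
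\newblock {\em Bernoulli}, 25(3):1603--1639, 2019.
\newblock Theorem numbers refer to arXiv:1510.05517.

\bibitem{Zie22}
I.~Ziemann.
\newblock A note on the smallest eigenvalue of the empirical covariance of
causal Gaussian processes, 2022.
\newblock arXiv:2212.09508.

\bibitem{Zie25}
I.~Ziemann.
\newblock An elementary proof of the Hanson--Wright inequality, 2025.
\newblock arXiv:2509.00881.

\end{thebibliography}

\end{document}
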